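\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}

\begin{document}
\title[Modularity of extension classes]{The modularity of extension classes and the Selmer groups of congruent newforms}
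\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a two-dimensional mod $p$ Galois representation of $\Q$ with cyclotomic determinant and large image, which is finite at $p \geq 7$. We determine the subspaces of $\rH^1(\Q,V)$ which occur as the Selmer group of a weight two newform of level prime to $p$ lifting $V$ at an unramified prime of its Hecke field.

When $V$ is ordinary, we deduce an analogue of Serre's modularity conjecture for extension classes. A class $c$, unramified at the primes dividing the conductor of $V$, is the Kummer class of a rational point on a congruent modular abelian variety with good reduction at $p$ if and only if $c$ is finite at $p$ and $c \cup c = 0$. The ramification of $c$ elsewhere is arbitrary, and the newform can be chosen to have analytic rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

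\section{Introduction}

\subsection{The modularity of extension classes}
By Serre's modularity conjecture, proved by Khare--Wintenberger \cite{KW}, every odd irreducible two-dimensional mod $p$ Galois representation $V$ of $\Q$ comes from a modular form. When $V$ occurs in the torsion of a modular abelian variety $A$, dividing a rational point of $A$ produces an extension
$$0 \to V \to V' \to \mathbf{1} \to 0,$$
that is, a class in $\rH^1(\Q,V)$. The group $\rH^1(\Q,V)$ is infinite, and each $A$ accounts for only finitely many of its elements. This leads to the following question.
\begin{quote}
\emph{Which classes in $\rH^1(\Q,V)$ come from a rational point on the abelian variety of some newform lifting $V$?}
\end{quote}
We do not know a printed formulation in this generality. For Selmer classes of elliptic curves, it belongs to the visibility problem of Cremona--Mazur \cite{CM} and Jetchev--Stein \cite{JS}.

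For newforms with trivial character there is an evident obstruction: local Kummer images are isotropic, so the cup square of the class must vanish. Under large image and ordinarity assumptions, we show that there is no other obstruction away from $p$ and the conductor of $V$ (Theorem \ref{thm:points}). The main step is to identify the subspaces of $\rH^1(\Q,V)$ which occur as Selmer groups (Theorem \ref{thm:selmer}). The cases we do not settle are listed in Remark \ref{rem:limits}.

\subsection{From elliptic curves to congruent newforms}
For an elliptic curve $E$, Mazur \cite{Maz} proved that every element of $\Sha(E)[3]$ is explained by a rational point on a $3$-congruent elliptic curve. The analogous statement for $p = 7$ is false, by an example of Fisher \cite{Fis}. So higher dimensional abelian varieties are needed in general.

Level raising supplies such varieties. Its effect on Selmer groups was studied by Bertolini--Darmon \cite{BD} and Gross--Parson \cite{GP}. Wei Zhang \cite{Zha} used it to cut a Selmer group down one dimension at a time, and Le Hung--Li \cite{LL} used it to realize arbitrary $2$-Selmer ranks. In these works the new primes in the level are \emph{chosen} by the Chebotarev density theorem. In our problem they are \emph{imposed}, since every prime at which the class ramifies has to divide the level.

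\subsection{Totally split primes}
The difficulty is concentrated at the primes $\ell$ where the decomposition group acts trivially on $V$. A Steinberg lift at such a prime singles out a line in $V$, and the local Kummer image depends on this line. The given class also singles out a line, and the two must agree. The automorphisms of the local representation permute the lines transitively, so a theorem which prescribes only the local type, such as \cite{DT}, cannot distinguish them.

We therefore construct the lift by Ramakrishna's method \cite{Ram}. We use the doubling argument of Khare--Larsen--Ramakrishna \cite{KLR} and the treatment of trivial primes due to Hamblen--Ramakrishna \cite{HR}. Lifts with prescribed local approximations are constructed in great generality in \cite{FKP}, but the auxiliary primes introduced there would alter the Selmer group. In Theorem \ref{thm:lifting}, all the auxiliary primes are non-split Steinberg primes at which $V$ has no cohomology. They control the deformations of $V$ without affecting its Selmer group. The rational point is finally obtained from Sweeting's converse to the theorem of Gross--Zagier and Kolyvagin \cite{Swe}.

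\section{Statement of the main results}

\subsection{Working hypotheses} \label{subsec:hyp}
Let $p \geq 7$ be a prime, $\F$ a finite field of characteristic $p$, and $\cO = W(\F)$. Write $\epsilon$ for the $p$-adic cyclotomic character and $\omega$ for its reduction. Throughout, $\rb : G_\Q \to \GL(V) = \GL_2(\F)$ is a continuous representation such that
\begin{itemize}
\item[(a)] $\det \rb = \omega$ and the image of $\rb$ contains $\SL_2(\F)$, and
\item[(b)] $V$ is the generic fiber of a finite flat group scheme $\mathcal{V}$ over $\Z_p$.
\end{itemize}
Let $N$ be the product of the primes $\ell \neq p$ at which $\rb$ ramifies. We write $G_\ell \supset I_\ell$ for a decomposition group and its inertia subgroup.

A class is \textbf{finite at $p$} if its localization lies in
$$\rH^1_f(\Q_p,V) = \rH^1_{\mathrm{fppf}}(\Z_p,\mathcal{V}),$$
and \textbf{unramified at $\ell$} if it lies in the kernel $\rH^1_\ur(\Q_\ell,V)$ of restriction to $I_\ell$. The determinant pairing on $V$ gives a symmetric cup product
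$$\rH^1(\Q,V) \times \rH^1(\Q,V) \to \rH^2(\Q,\F(1)) = \mathrm{Br}(\Q)[p] \otimes \F .$$
Its local invariants are the Tate pairings $\langle\ ,\ \rangle_v$. They determine it, and their sum is zero. We refer to the last fact as reciprocity.

\subsection{Modular lifts and their Selmer groups}
\begin{defn}
A \textbf{modular lift} of $V$ consists of
\begin{itemize}
\item a newform $g \in S_2(\Gamma_0(N_g))$ with $p \nmid N_g$,
\item an abelian variety $A/\Q$ in the isogeny class attached to $g$, on which the ring of integers $\cO_g$ of the Hecke field acts,
\item a prime $\fp$ of $\cO_g$ with $\cO_g/\fp \simeq \F$, and
\item an isomorphism $T/\fp T \simeq V$ of $\F[G_\Q]$-modules, where $T$ is the $\fp$-adic Tate module of $A$.
\end{itemize}
It is \textbf{unramified} if $\fp$ is unramified over $p$, so that $\cO_{g,\fp} = \cO$.
\end{defn}
The \textbf{Kummer class} of a point is its image under
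$$A(\Q) \to \rH^1(\Q,T) \to \rH^1(\Q,V).$$
Let $\cK_v(A) \subseteq \rH^1(\Q_v,V)$ be the image of $A(\Q_v)$ under the corresponding local map, and put
$$\Sel(A) = \left\lbrace x \in \rH^1(\Q,V) : \mathrm{loc}_v(x) \in \cK_v(A) \textrm{ for all } v \right\rbrace .$$

\subsection{The realization theorems}
\begin{thm} \label{thm:selmer}
Let $U \subseteq \rH^1(\Q,V)$ be a finite-dimensional $\F$-subspace. Then $U = \Sel(A)$ for some unramified modular lift if and only if
\begin{enumerate}
\item every class in $U$ is finite at $p$,
\item every class in $U$ is unramified at the primes dividing $N$,
\item $x \cup y = 0$ for all $x,y \in U$, and
\item for each prime $\ell \nmid Np$, the vectors $x(\tau)$ with $x \in U$ and $\tau \in I_\ell$ span a subspace of $V$ of dimension at most one.
\end{enumerate}
In this case, infinitely many newforms give such a lift, and each of them can be chosen so that some prime divides $N_g$ exactly once.
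\end{thm}
\begin{proof}
See \S\ref{subsec:proof-selmer}.
\end{proof}

\begin{thm} \label{thm:points}
Assume that $\rb|_{G_p}$ is reducible. Let $c \in \rH^1(\Q,V)$ be a non-zero class which is unramified at the primes dividing $N$. The following are equivalent.
\begin{enumerate}
\item The class $c$ is the Kummer class of a rational point on a modular lift of $V$.
\item The class $c$ is finite at $p$, and $c \cup c = 0$.
\item Infinitely many newforms $g$ give an unramified modular lift such that $\mathrm{ord}_{s=1} L(g,s) = 1$, $\Sha(A)[\fp] = 0$, and the Kummer map identifies $A(\Q)/\fp A(\Q)$ with $\F c$.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{subsec:proof-points}.
\end{proof}

If $\ell \neq p$ and $\rH^0(\Q_\ell,V) = 0$, then $\rH^1(\Q_\ell,V) = 0$ by local duality and the Euler characteristic formula. So the assumption on $c$ at $\ell \mid N$ is empty unless $G_\ell$ fixes a non-zero vector.

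\begin{rem} \label{rem:limits}
We do not treat representations with small image, the primes $p \leq 5$, lifts of level divisible by $p$, or classes ramified at a prime dividing $N$. When $\rb|_{G_p}$ is irreducible, our argument gives a lift with $\Sel(A) = \F c$ and $\fp^\infty$-Selmer corank one, and it yields the rational point only under the finiteness of $\Sha(A)[\fp^\infty]$. We obtain no bound on $\dim A$.
\end{rem}

\subsection{The connection with genus one curves}
Let $E/\Q$ be an elliptic curve. A class $c \in \rH^1(\Q,E[p])$ corresponds to a torsor $C$ under $E$ together with a Galois invariant divisor class of degree $p$. This divisor class contains a rational divisor exactly when it embeds $C$ into $\mathbb{P}^{p-1}$ over $\Q$.

\begin{cor}
Let $E/\Q$ be a non-CM elliptic curve. For all but finitely many good ordinary primes $p$, a class $c \in \rH^1(\Q,E[p])$ is the Kummer class of a rational point on a modular lift of $E[p]$ if and only if $C(\Q_p) \neq \emptyset$ and the associated divisor class contains a rational divisor.
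\end{cor}
\begin{proof}
For $c = 0$, both statements hold, with $E$ itself as the lift. For large $p$, hypothesis (a) holds by Serre's open image theorem, and $E(\Q_\ell)[p] = 0$ for every bad prime $\ell$. By Lemma \ref{lem:at-p} below, $c$ is finite at $p$ if and only if $C(\Q_p) \neq \emptyset$. The obstruction to the existence of a rational divisor is a quadratic form whose associated bilinear form is the cup product \cite{Zar, ONe}. As $p$ is odd, it vanishes if and only if $c \cup c = 0$. Now apply Theorem \ref{thm:points}.
\end{proof}

\section{Local conditions} \label{sec:local}

We call a subspace of $\rH^1(\Q_v,V)$ \textbf{Lagrangian} if it is its own orthogonal complement. Both $\rH^1_\ur(\Q_\ell,V)$ for $\ell \neq p$ and $\rH^1_f(\Q_p,V)$ are Lagrangian; see \cite[\S 2.3]{DDT} and \cite[III, \S 1]{Mil}.

\subsection{The prime $p$}
\begin{lem} \label{lem:at-p}
For every modular lift, $\cK_p(A) \subseteq \rH^1_f(\Q_p,V)$. Equality holds if the lift is unramified.
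\end{lem}
\begin{proof}
Let $\mathcal{A}$ be the abelian scheme over $\Z_p$ extending $A$. The Kummer sequence and Lang's theorem give $A(\Q_p)/p = \rH^1_{\mathrm{fppf}}(\Z_p,\mathcal{A}[p])$. The map $A[p] \to V$ extends to $\mathcal{A}[p] \to \mathcal{V}$ by Raynaud's full faithfulness theorem \cite{Ray}. If $\fp$ is unramified, it is the projection onto a direct factor.
\end{proof}

\subsection{Isotropic classes and lines}
Let $\ell \neq p$. For a $G_\ell$-stable line $W \subset V$, put
\begin{align*}
\rH^1_W(\Q_\ell,V) & = \mathrm{im}\left( \rH^1(\Q_\ell,W) \to \rH^1(\Q_\ell,V) \right) \\
& = \ker\left( \rH^1(\Q_\ell,V) \to \rH^1(\Q_\ell,V/W) \right).
\end{align*}
The two maps are dual to each other, so this subspace is Lagrangian.

\begin{lem} \label{lem:isotropic}
Let $\ell \nmid Np$, and let $x \in \rH^1(\Q_\ell,V)$ be ramified. Then $x(I_\ell)$ spans a $G_\ell$-stable line $W \simeq \F(1)$. If $\langle x,x \rangle_\ell = 0$, then $x \in \rH^1_W(\Q_\ell,V)$.
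\end{lem}
\begin{proof}
The restriction of $x$ to $I_\ell$ is a $G_\ell$-equivariant homomorphism, and it factors through the quotient $\mu_p$ of $I_\ell$. This proves the first assertion, and $V/W$ is then the trivial module.

By Kummer theory, there is $y \in \rH^1(\Q_\ell,W)$ with the same restriction to $I_\ell$ as $x$. Write $x = y + u$ with $u$ unramified. The image $\overline{x}$ of $x$ in $\rH^1(\Q_\ell,V/W)$ is that of $u$, so it is an unramified character. Since $y$ and $u$ are isotropic,
$$\langle x,x \rangle_\ell = 2 \langle y,u \rangle_\ell = 2 \langle y,\overline{x} \rangle_\ell ,$$
where the last pairing is between $\rH^1(\Q_\ell,\F(1))$ and $\rH^1(\Q_\ell,\F)$. A ramified Kummer class pairs non-trivially with every non-zero unramified character. Hence $\overline{x} = 0$.
\end{proof}

\subsection{Kummer images away from $p$}
\begin{lem} \label{lem:kummer}
Fix a modular lift and a prime $\ell \neq p$.
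\begin{enumerate}
\item The subspace $\cK_\ell(A)$ is isotropic.
\item If $T$ has a saturated $G_\ell$-stable line isomorphic to $\cO_{g,\fp}(1)$ with reduction $W$, then $\cK_\ell(A) = \rH^1_W(\Q_\ell,V)$.
\item If $T^{I_\ell} \to V^{I_\ell}$ is surjective, then $\cK_\ell(A) = \rH^1_\ur(\Q_\ell,V)$.
\item If the lift is unramified, then either $\cK_\ell(A) = \rH^1_\ur(\Q_\ell,V)$, or $\ell \nmid N$ and \textup{(2)} applies.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\rH^1(\Q_\ell,T)$ is finite and $A(\Q_\ell)$ surjects onto it. Its cup product pairing takes values in the torsion-free module $\rH^2(\Q_\ell,\cO_{g,\fp}(1))$, so it is zero. This gives (1). In (2) and (3), the image of $\rH^1(\Q_\ell,T)$ contains the stated subspace, by Kummer theory in the first case and by the right exactness of $\rH^1(\F_\ell,-)$ in the second. That subspace is Lagrangian, so (1) gives equality.

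For (4), we may assume that $\rH^0(\Q_\ell,V) \neq 0$. Then $I_\ell$ acts unipotently on $V$, so it acts on $T$ through its quotient $\Z_p(1)$. Let $\tau$ be a generator. As $\tau$ is conjugate to $\tau^\ell$, its eigenvalues are roots of unity. They have $p$-power order and degree at most two over $\cO[1/p]$, so they equal $1$. If $\tau$ is trivial on $T$, or non-trivial on $V$, then (3) applies.

In the remaining case, $\ell \nmid N$ and $G_\ell$ acts on the saturated line $T^{I_\ell}$ by $\eta\epsilon$, where $\eta$ is unramified and $\eta^2 = 1$. If $\eta = 1$, then (2) applies. If $\eta \neq 1$, the existence of a fixed vector forces $\ell \equiv -1 \pmod p$. The reduction $W$ of $T^{I_\ell}$ is then the trivial summand of $V$, and $\rH^1_W(\Q_\ell,V) = \rH^1_\ur(\Q_\ell,V)$. Since $\rH^2(\Q_\ell,T^{I_\ell}) = 0$, this subspace lies in $\cK_\ell(A)$, and we conclude by (1).
\end{proof}

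\section{Lifting with prescribed lines} \label{sec:lifting}

All lifts of $\rb$ in this section have determinant $\epsilon$.

\begin{thm} \label{thm:lifting}
Let $R$ be a finite set of primes not dividing $Np$. For each $\ell \in R$, let $W_\ell \subset V$ be a $G_\ell$-stable line isomorphic to $\F(1)$. Then there are a finite set $Q$ of primes and a lift $\rho : G_\Q \to \GL_2(\cO)$ of $\rb$ such that
\begin{enumerate}
\item $\rho$ is Barsotti--Tate at $p$,
\item for $\ell \in R$, the line $W_\ell$ lifts to a $G_\ell$-stable summand isomorphic to $\cO(1)$,
\item $\rho$ is unramified at every prime $\ell \nmid Np$ outside $R \cup Q$, and
\item $\rH^1(\Q_q,V) = 0$ for every $q \in Q$.
\end{enumerate}
\end{thm}

Put $M = \mathrm{ad}^0 \rb$ and $M^* = M(1)$, which are dual under the trace form. Write $h^0_v(-) = \dim_\F \rH^0(\Q_v,-)$. If $r$ is a lift modulo $p^{n+1}$ and $x$ is an $M$-valued cocycle, write $r^x = (1+p^n x) r$. These are all the lifts congruent to $r$ modulo $p^n$.

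\subsection{Independence of cohomology classes}
\begin{lem} \label{lem:chebotarev}
Let $n \in \{1,2\}$, and let $\rho_n : G_\Q \to \GL_2(\cO/p^n)$ be a lift of $\rb$.
\begin{enumerate}
\item The image of $\rho_n$ is $\Gamma_n = \{ \gamma : \det \gamma \in (\Z/p^n)^\times \}$.
\item Take $\F$-linearly independent families of $a$, $b$ and $d$ classes in $\rH^1(\Q,V)$, $\rH^1(\Q,M)$ and $\rH^1(\Q,M^*)$, respectively. Their restrictions give a surjective homomorphism
$$\ker \rho_n \to V^a \oplus M^b \oplus (M^*)^d .$$
\end{enumerate}
In particular, cocycles representing these classes take all values equally often on each fiber of $\rho_n$.
\end{lem}
\begin{proof}
For $n = 1$, (1) is hypothesis (a). The modules $V$, $M$ and $M^*$ are absolutely irreducible, and the traces of each generate $\F$. So they are irreducible over $\F_p[\Gamma_1]$ with endomorphism field $\F$. They are pairwise non-isomorphic, since the scalar matrix $2$ acts on them by $2$, $1$ and $4$.

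Let $e \in M$ be the upper triangular elementary matrix. Every lift of $u = 1+e$ modulo $p^2$ has $p$-th power $1+pe$. Thus the image of $\rho_2$ contains $1+pM$. Its commutator subgroup surjects onto $\SL_2(\F)$, so the image contains $\SL_2(\cO/p^2)$, and (1) follows.

We claim that $\rH^1(\Gamma_n,-)$ vanishes on the three modules. For $V$ and $M^*$, this follows from the action of the central element $2$. We have $\rH^1(\Gamma_1,M) = 0$ by \cite[Lemma 2.48]{DDT}. A cocycle $x : \Gamma_2 \to M$ restricts to an equivariant homomorphism on $\ker(\Gamma_2 \to \Gamma_1) = M \oplus \F_p$, which is zero on $\F_p$ and a scalar on $M$. The scalar is zero, because $(u-1)^3 = 0$ on $M$ and
$$x(1+pe) = x(u^p) = (u-1)^{p-1} x(u) = 0 .$$
Hence $x$ is inflated from $\Gamma_1$, and the claim follows.

The given families therefore stay independent on $\ker \rho_n$. The image of the map in (2) is a submodule of a semisimple module. If it were proper, it would be killed by a non-zero $\F$-linear combination of the projections to one of the three modules, which is impossible.
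\end{proof}

\subsection{Local deformation conditions} \label{subsec:conditions}
A \textbf{local condition} at a prime $v$ is a pair $(\cC_v,L_v)$. Here $\cC_v$ is a collection of lifts of $\rb|_{G_v}$ modulo the powers of $p$, containing $\rb|_{G_v}$ and stable under conjugation by matrices congruent to $1$ modulo $p$, and $L_v$ is a subspace of $\rH^1(\Q_v,M)$. We require that
\begin{itemize}
\item[(C1)] every member of $\cC_v$ modulo $p^n$ lifts to a member modulo $p^{n+1}$, and
\item[(C2)] if $r \in \cC_v$ is a lift modulo $p^{n+1}$ and the class of $x$ lies in $L_v$, then $r^x \in \cC_v$.
\end{itemize}
At $v \mid N$ we use the minimally ramified lifts, and at $p$ the finite flat lifts. These are local conditions with
$$\dim L_v = h^0_v(M) \quad (v \mid N), \qquad \dim L_p = h^0_p(M) + 1 ;$$
see \cite{Ram} and \cite[\S\S 2.4.1, 2.4.4]{CHT}.

Let $\ell \nmid Np$, let $\eta$ be an unramified character of $G_\ell$ with $\eta^2 = 1$, and let $W \subset V$ be a line on which $G_\ell$ acts by $\eta\omega$. A lift is \textbf{special} for $(W,\eta)$ if $W$ lifts to a direct summand on which $G_\ell$ acts by $\eta\epsilon$. Let $\cC_\ell$ be the collection of special lifts. Put $\fn = \mathrm{Hom}(V/W,W) \subset M$, so that $\fn \simeq \F(1)$, and let $L_\ell$ be the image of $\rH^1(\Q_\ell,\fn)$.

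\begin{lem} \label{lem:special}
The pair $(\cC_\ell,L_\ell)$ is a local condition. We have $\dim L_\ell = h^0_\ell(M)$ if $\rb(\Fr_\ell)$ is not scalar, and $\dim L_\ell = h^0_\ell(M) - 1$ otherwise.
\end{lem}
\begin{proof}
In a suitable basis, a special lift is $\eta \otimes \left( \begin{smallmatrix} \epsilon & * \\ 0 & 1 \end{smallmatrix} \right)$. Cocycles with values in $(\cO/p^n)(1)$ lift modulo $p^{n+1}$ by Kummer theory, which gives (C1), and (C2) is clear. Since $\dim \rH^1(\Q_\ell,\fn) = h^0_\ell(\fn) + 1$, the long exact sequence gives
$$\dim L_\ell = h^0_\ell(M) + 1 - h^0_\ell(M/\fn).$$
The module $M/\fn$ is an extension of $\F(-1)$ by $\F$. If $\ell \not\equiv 1 \pmod p$, then $h^0_\ell(M/\fn) = 1$. If $\ell \equiv 1 \pmod p$, Frobenius acts on $M$ by a single Jordan block in the non-scalar case and trivially in the scalar case. Then $h^0_\ell(M/\fn)$ is $1$ or $2$, respectively.
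\end{proof}

At $\ell \in R$ we use the special condition for $(W_\ell,1)$. Let $R_0 \subseteq R$ be the set of primes at which Frobenius is scalar. For these primes, $G_\ell$ acts trivially on $V$ and $\ell \equiv 1 \pmod p$. The missing dimension reappears modulo higher powers of $p$, as in \cite{HR}. For $\ell \in R_0$, fix a basis adapted to $W_\ell$ and a non-zero homomorphism $\kappa : G_\ell \to \F$, and put
\begin{equation} \label{eqn:r-ell}
r_\ell = \begin{pmatrix} \epsilon & p\kappa \\ 0 & 1 \end{pmatrix} : G_\ell \to \GL_2(\cO/p^2).
\end{equation}

\begin{lem} \label{lem:split}
For $\ell \in R_0$, there is a subspace $L'_\ell \supset L_\ell$ of dimension $h^0_\ell(M)$ with the following property. If $n \geq 2$, $r$ is a special lift of $r_\ell$ modulo $p^{n+1}$, and $x \in L'_\ell$, then $r^x$ is special.
\end{lem}
\begin{proof}
Write $r_\ell = 1 + pZ$ with $Z = \left( \begin{smallmatrix} \mu & \kappa \\ 0 & 0 \end{smallmatrix} \right)$, and let $Y = \left( \begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix} \right)$. The homomorphism
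$$f = [Y,Z] = \begin{pmatrix} -\kappa & 0 \\ \mu & \kappa \end{pmatrix} : G_\ell \to M$$
does not take values in $\fn$, so $L'_\ell = L_\ell + \F f$ has the required dimension. Let $a \in \cO$. Since $Y^2 = 0$, $r \equiv 1 \pmod p$ and $2n-1 \geq n+1$,
$$(1+p^{n-1}aY)\, r\, (1+p^{n-1}aY)^{-1} = (1+p^n af)\, r \pmod{p^{n+1}} .$$
The conjugating matrix is $1$ modulo $p$, so $r^{af}$ is special. Now use (C2).
\end{proof}

\subsection{Auxiliary primes} \label{subsec:auxiliary}
Put
$$\sigma = -\begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix}.$$
A prime $q \nmid Np$ outside $R$ is \textbf{auxiliary} if it has a Frobenius element $\Fr_q \in G_\Q$ with $\rb(\Fr_q) = \sigma$. Then $q \equiv 2 \pmod p$. As $1$ is not an eigenvalue of $\sigma$ on $V$, we have
\begin{equation} \label{eqn:invisible}
\rH^1(\Q_q,V) = 0 .
\end{equation}
At $q$ we use the special condition for the first coordinate line and the unramified quadratic character.

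The eigenvalues of $\sigma$ are $2, 1, 1/2$ on $M$ and $4, 2, 1$ on $M^*$. Identify each of $M/(\sigma-1)M$ and $M^*/(\sigma-1)M^*$ with $\F$. For a class $x$ with coefficients in $M$ or $M^*$ which is unramified at $q$, we obtain a value $x(\Fr_q) \in \F$. This identifies both unramified local cohomology groups with $\F$. Moreover,
\begin{equation} \label{eqn:decomposition}
\rH^1(\Q_q,M) = \rH^1_\ur(\Q_q,M) \oplus L_q ,
\end{equation}
so $L_q$ pairs perfectly with $\rH^1_\ur(\Q_q,M^*)$.

\subsection{The lift modulo $p^2$}
The next proof adapts the doubling argument of \cite{KLR} to our auxiliary primes. For a finite set $S$ of places, write $G_S$ for the Galois group of the maximal extension unramified outside $S$, and $\Sha^i_S$ for the kernel of localization at $S$ on $\rH^i(G_S,-)$.

\begin{prop} \label{prop:mod-p2}
There are a finite set $\Sigma$, consisting of $\infty$, the divisors of $Np$, the primes in $R$ and some auxiliary primes, and a lift $\rho_2 : G_\Sigma \to \GL_2(\cO/p^2)$ such that $\rho_2|_{G_v} \in \cC_v$ for every prime $v \in \Sigma$ and $\rho_2|_{G_\ell} = r_\ell$ for every $\ell \in R_0$.
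\end{prop}
\begin{proof}
\emph{Step 1: a first lift.} Start with $\infty$, the divisors of $Np$ and $R$. By Lemma \ref{lem:chebotarev}, every non-zero class with coefficients in $M$ or $M^*$ is locally non-zero at some auxiliary prime. Adding finitely many of these, we obtain a set $S$ with $\Sha^1_S(M) = \Sha^1_S(M^*) = 0$. Poitou--Tate duality gives $\Sha^2_S(M) = 0$.

For each prime $v \in S$, choose $r_v \in \cC_v$ modulo $p^2$, taking (\ref{eqn:r-ell}) on $R_0$. The obstruction to lifting $\rb$ vanishes locally, so there is a lift $\varrho : G_S \to \GL_2(\cO/p^2)$. Write $r_v = (\varrho|_{G_v})^{z_v}$, and put
$$\lambda(\phi) = \sum_{v \in S \setminus \{\infty\}} \langle z_v,\phi \rangle_v \qquad \textrm{for } \phi \in \rH^1(\Q,M^*).$$
If $\lambda$ vanishes on $\rH^1(G_S,M^*)$, then $(z_v)$ comes from a class $z \in \rH^1(G_S,M)$, and $\varrho^z$ works. We assume from now on that it does not.

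\emph{Step 2: classes attached to one prime.} Let $\cP$ be the set of auxiliary primes $q \notin S$ for which $\Fr_q$ can be chosen so that
\begin{equation} \label{eqn:normalization}
\phi(\Fr_q) = \lambda(\phi) \qquad \textrm{for all } \phi \in \rH^1(G_S,M^*).
\end{equation}
It has positive density by Lemma \ref{lem:chebotarev}. Two such choices are conjugate, modulo inertia, by an element whose image under $\rb$ is diagonal. That element acts trivially on $M/(\sigma-1)M$, and by a scalar on $M^*/(\sigma-1)M^*$. The scalar is $1$ by (\ref{eqn:normalization}). Thus, for $q \in \cP$, the values $x(\Fr_q)$ do not depend on the choice.

Let $q \in \cP$. A class $\phi \in \rH^1(G_{S \cup \{q\}},M^*)$ which is locally trivial at $q$ has $\lambda(\phi) = 0$ by (\ref{eqn:normalization}). By Poitou--Tate duality, there is therefore
$$h_q \in \rH^1(G_{S \cup \{q\}},M) \quad \textrm{with} \quad \mathrm{loc}_v(h_q) = z_v \textrm{ for all primes } v \in S .$$
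It is ramified at $q$, since $(z_v)$ does not come from $\rH^1(G_S,M)$. For $\phi$ unramified at $q$, the pairing $\langle h_q,\phi \rangle_q$ is a fixed multiple of $\phi(\Fr_q)$. Reciprocity on $\rH^1(G_S,M^*)$ determines the multiple:
\begin{equation} \label{eqn:h-pairing}
\langle h_q,\phi \rangle_q = -\phi(\Fr_q).
\end{equation}
Since $\Sha^1_S(M) = 0$, duality also gives a class $\phi_q \in \rH^1(G_{S \cup \{q\}},M^*)$ ramified at $q$. We scale it so that $\langle x,\phi_q \rangle_q = x(\Fr_q)$ for all unramified $x$. For distinct $q,q' \in \cP$, reciprocity for $h_{q'}$ and $\phi_q$, together with (\ref{eqn:h-pairing}), gives
\begin{equation} \label{eqn:reciprocity}
h_{q'}(\Fr_q) = \phi_q(\Fr_{q'}) - \lambda(\phi_q).
\end{equation}

\emph{Step 3: a pair of primes.} By (C1), (C2) and (\ref{eqn:decomposition}), each $q \in \cP$ has a value $s(q) \in \F$ such that $(\varrho|_{G_q})^{(h_q+y)/2}$ is special when $y$ is unramified at $q$ and $y(\Fr_q) = s(q)$. Choose $s \in \F$ for which $\cP_s = \{ q \in \cP : s(q) = s \}$ has upper density $\delta > 0$ in $\cP$. Choose $m$ with $(1-|\F|^{-2})^m < \delta$, and distinct primes $q_1,\dots,q_m \in \cP_s$.

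Because of their ramification, the $h_{q_i}$ are linearly independent, and the $\phi_{q_i}$ are linearly independent modulo $\rH^1(G_S,M^*)$. By Lemma \ref{lem:chebotarev} and the Chebotarev density theorem, the vector
$$\left( h_{q_i}(\Fr_{q'}), \phi_{q_i}(\Fr_{q'}) \right)_{1 \leq i \leq m}$$
is equidistributed in $(\F^2)^m$ as $q'$ runs over $\cP$. The primes $q'$ for which the $i$-th entry differs from $(s, s+\lambda(\phi_{q_i}))$ for every $i$ thus have density less than $\delta$ in $\cP$. So there are $q' \in \cP_s \setminus \{q_1,\dots,q_m\}$ and $q = q_i$ for which the entry takes this value. By (\ref{eqn:reciprocity}),
$$h_q(\Fr_{q'}) = h_{q'}(\Fr_q) = s .$$
Put $\rho_2 = \varrho^{(h_q+h_{q'})/2}$ and $\Sigma = S \cup \{q,q'\}$. Then $\rho_2$ is special at $q$ and $q'$. At a prime $v \in S$, it is conjugate to $r_v$ by a matrix congruent to $1$ modulo $p$. For $v \in R_0$ such a conjugation does not change $r_v$.
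\end{proof}

\subsection{Proof of Theorem \ref{thm:lifting}}
Take $\Sigma$ and $\rho_2$ from Proposition \ref{prop:mod-p2}, and replace $L_\ell$ by $L'_\ell$ for $\ell \in R_0$. Let $\rH^1_L \subseteq \rH^1(G_\Sigma,M)$ be the Selmer group defined by the $L_v$, and let $\rH^1_{L^\perp} \subseteq \rH^1(G_\Sigma,M^*)$ be its dual Selmer group. The Greenberg--Wiles formula \cite[\S 2.3]{DDT} reads
\begin{equation} \label{eqn:balanced}
\dim \rH^1_L - \dim \rH^1_{L^\perp} = \sum_{v \in \Sigma} \left( \dim L_v - h^0_v(M) \right) = 0 ,
\end{equation}
since $p$ contributes $1$, the place $\infty$ contributes $-1$, and the other places contribute $0$.

Suppose that these groups are non-zero, and choose non-zero $x \in \rH^1_L$ and $\phi \in \rH^1_{L^\perp}$. By Lemma \ref{lem:chebotarev} with $n = 2$, there is an auxiliary prime $q \notin \Sigma$ such that
$$\rho_2(\Fr_q) = \sigma \in \GL_2(\cO/p^2), \qquad x(\Fr_q) \neq 0, \qquad \phi(\Fr_q) \neq 0 .$$
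Then $q \equiv 2 \pmod{p^2}$, so $\rho_2$ is special at $q$. Add $q$ to $\Sigma$. For a class $y$ in the new Selmer group, reciprocity gives $\langle y,\phi \rangle_q = 0$, and hence $\mathrm{loc}_q(y) = 0$. So the new group is contained in the old one and does not contain $x$. Formula (\ref{eqn:balanced}) still holds, and after finitely many steps both groups vanish.

By Poitou--Tate duality, we now have $\Sha^2_\Sigma(M) = 0$, and the map
$$\rH^1(G_\Sigma,M) \to \bigoplus_{v \in \Sigma} \rH^1(\Q_v,M)/L_v$$
is surjective. Let $n \geq 2$, and let $\rho_n : G_\Sigma \to \GL_2(\cO/p^n)$ be a lift of $\rho_2$ lying in every $\cC_v$. By (C1) and the vanishing of $\Sha^2_\Sigma(M)$, it lifts modulo $p^{n+1}$. By the surjectivity, we can modify the lift so that at each $v$ it has the form $r^x$ with $r \in \cC_v$ and $x$ representing a class in $L_v$. It then lies in $\cC_v$, by (C2) or Lemma \ref{lem:split}.

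Let $\rho$ be the limit. It is Barsotti--Tate at $p$ by \cite{Ray}. For $\ell \in R$, the summands modulo $p^n$ which lift $W_\ell$ and have character $\epsilon$ form an inverse system of non-empty finite sets, which gives (2). Take for $Q$ the set of auxiliary primes in $\Sigma$. Then (3) is clear, and (4) is (\ref{eqn:invisible}). \qed

\section{Selmer groups and rational points}

\subsection{Proof of Theorem \ref{thm:selmer}} \label{subsec:proof-selmer}
Conditions (1)--(4) are necessary by Lemmas \ref{lem:at-p} and \ref{lem:kummer}. Suppose conversely that $U$ satisfies them.

For $R$ and $(W_\ell)_{\ell \in R}$ as in Theorem \ref{thm:lifting}, let $\Sel_R \subseteq \rH^1(\Q,V)$ be the finite group defined by the Lagrangian conditions
$$\rH^1_f(\Q_p,V), \qquad \rH^1_{W_\ell}(\Q_\ell,V) \ \ (\ell \in R), \qquad \rH^1_\ur(\Q_\ell,V) \ \ (\ell \notin R \cup \{p\}).$$
First let $R$ be the set of primes $\ell \nmid Np$ at which some class in $U$ ramifies, and let $W_\ell$ be the line given by (4). For $\ell \in R$, the classes ramified at $\ell$ span $U$. By (3) and Lemma \ref{lem:isotropic}, $W_\ell \simeq \F(1)$ and these classes localize into $\rH^1_{W_\ell}(\Q_\ell,V)$. Hence $U \subseteq \Sel_R$.

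We enlarge $R$ by primes $q \nmid Np$ such that
\begin{equation} \label{eqn:admissible}
\rb(\Fr_q) = \begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix} \qquad \textrm{and} \qquad \mathrm{loc}_q(U) = 0 ,
\end{equation}
with $W_q$ the first coordinate line. This preserves the inclusion $U \subseteq \Sel_R$. Lemma \ref{lem:chebotarev} provides infinitely many such primes, and we begin by adding an arbitrary one, $q_0$.

Next we use the rank lowering argument of \cite{GP, Zha}. If $x \in \Sel_R \setminus U$, Lemma \ref{lem:chebotarev} gives a new prime $q$ satisfying (\ref{eqn:admissible}) with $\mathrm{loc}_q(x) \neq 0$. The subspaces $\rH^1_\ur(\Q_q,V)$ and $\rH^1_{W_q}(\Q_q,V)$ are lines which pair perfectly. For $y \in \Sel_{R \cup \{q\}}$, reciprocity gives $\langle y,x \rangle_q = 0$, so $\mathrm{loc}_q(y) = 0$. Thus
$$U \subseteq \Sel_{R \cup \{q\}} \subsetneq \Sel_R ,$$
and after finitely many steps we have $\Sel_R = U$.

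Let $\rho$ be the lift given by Theorem \ref{thm:lifting} for this $R$. The representation $\rb$ is modular by \cite{KW}. A Barsotti--Tate lift with determinant $\epsilon$ of a modular representation satisfying (a), unramified at almost all primes, is modular by \cite{Kis}. So $\rho$ is attached to a weight two newform $g$ with trivial character and level prime to $p$. The traces of $\rho$ lie in $\cO$ and generate $\F$ modulo $p$. We therefore obtain an unramified modular lift, and $T \simeq \rho$ since $\rb$ is irreducible.

Its local conditions are those of $\Sel_R$. This follows from Lemma \ref{lem:at-p} at $p$, from Lemma \ref{lem:kummer}(2) on $R$, from Lemma \ref{lem:kummer}(4) at the divisors of $N$, from Theorem \ref{thm:lifting}(4) on $Q$, and from Lemma \ref{lem:kummer}(3) elsewhere. Hence $\Sel(A) = U$.

Finally, $\rho$ is ramified at $q_0$, since otherwise $a_{q_0}(g) = q_0+1$ would violate the Weil bound. Inertia at $q_0$ acts unipotently, so $q_0$ divides $N_g$ exactly once. Varying $q_0$ gives infinitely many newforms. \qed

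\subsection{From Selmer dimension one to analytic rank one}
We recall the results we need. Let $g$ be a weight two newform of trivial character, with $A$ and $\fp \mid p$ as above, $p \nmid N_g$, and residual representation satisfying (a).
\begin{itemize}
\item[(F)] The quotient of $\Sel_{\fp^\infty}(A/\Q)$ by its maximal divisible submodule carries a perfect alternating pairing \cite{Fla}.
\item[(N)] If $g$ is ordinary at $\fp$, then the root number of $g$ is $(-1)^r$, where $r$ is the corank of $\Sel_{\fp^\infty}(A/\Q)$ \cite[Theorem 12.2.3]{Nek}.
\item[(FH)] If the root number of $g$ is $-1$, there are infinitely many imaginary quadratic fields $K$ in which all primes dividing $2pN_g$ split and $L(g \otimes \chi_K,1) \neq 0$ \cite{FH}.
\item[(GZK)] If $\mathrm{ord}_{s=1} L(g,s) \leq 1$, then this order equals the $\cO_g$-rank of $A(\Q)$, and $\Sha(A)$ is finite \cite{GZ, KL}.
\item[(S)] Suppose that $g$ is ordinary at $\fp$, some prime divides $N_g$ exactly once, and all primes dividing $2pN_g$ split in an imaginary quadratic field $K$. If $\Sel_{\fp^\infty}(A/K)$ has corank one, then $\mathrm{ord}_{s=1} L(g/K,s) = 1$.
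\end{itemize}
Statement (S) is a special case of the converse theorem of \cite{Swe}. Unlike that of \cite{Zha}, it allows $\rb$ to be unramified at the Steinberg primes which split in $K$, as our construction requires. Coranks are taken over $\cO_{g,\fp}$.

\subsection{Proof of Theorem \ref{thm:points}} \label{subsec:proof-points}
Clearly (3) implies (1). By Lemma \ref{lem:at-p} and Lemma \ref{lem:kummer}(1), a Kummer class is finite at $p$ and isotropic at every place. So (1) implies (2).

Assume (2). The line $U = \F c$ satisfies conditions (1)--(3) of Theorem \ref{thm:selmer} by assumption, and condition (4) by Lemma \ref{lem:isotropic}. We obtain infinitely many unramified modular lifts with $\Sel(A) = \F c$, each having a prime which divides $N_g$ exactly once. Fix one of them. It is ordinary at $\fp$, since the residual representation of a non-ordinary weight two form of level prime to $p$ is irreducible on $G_p$.

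As $\rH^0(\Q,V) = 0$, we have $\Sel_{\fp^\infty}(A/\Q)[\fp] \simeq \Sel(A)$. So $\Sel_{\fp^\infty}(A/\Q)$ is either a non-zero finite cyclic module or $\cO[1/p]/\cO$. The first case is excluded by (F). By (N), the root number of $g$ is $-1$. Choose $K$ as in (FH). Applying (GZK) to $g \otimes \chi_K$ shows that the twist $A^K$ has finite $\fp^\infty$-Selmer group, so
$$\Sel_{\fp^\infty}(A/K) \simeq \Sel_{\fp^\infty}(A/\Q) \oplus \Sel_{\fp^\infty}(A^K/\Q)$$
has corank one. By (S), $L(g,s)$ has a simple zero at $s = 1$, and by (GZK), $A(\Q)$ has $\cO_g$-rank one. In the exact sequence
$$0 \to A(\Q)/\fp A(\Q) \to \Sel(A) \to \Sha(A)[\fp] \to 0 ,$$
the first term is thus non-zero and the middle term is $\F c$. This proves (3). \qed

\end{document}
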